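# A short proof that Bose–Einstein condensation is equivalent to gauge symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an interacting Bose gas in a symmetry-breaking field, the condensate density, the squared order parameter and the square of Bogoliubov's optimal c-number have the same thermodynamic limit. This was proved by Sütő and, independently, by Lieb, Seiringer and Yngvason. We derive it from one finite-volume inequality and the uniqueness of the supporting line of a convex function at a point of differentiability. Ginibre's theorem on the exactness of the c-number substitution follows from the same inequality. The proof needs no auxiliary ensemble, no second perturbing field and no large-deviation estimate.

## 1. The theorem

Let $\Lambda\subset\mathbb R^d$ be a cube of volume $V\ge1$. On the bosonic Fock space $\mathcal F$ over $L^2(\Lambda)$ consider

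$$H_\nu=T+U-\mu N-\nu\sqrt V\,(a+a^*),\qquad \nu\in\mathbb R .$$

Here $a$ annihilates the constant function $V^{-1/2}$, and $N$ is the particle number. The kinetic energy $T$ has periodic or Neumann boundary conditions; other choices are treated in Section 4. The interaction $U$ comes from a real, even pair potential $\phi\in L^1(\mathbb R^d)$, which may be periodized in the periodic case. It is superstable:

$$\sum_{1\le i<j\le n}\phi(x_i-x_j)\ \ge\ \alpha n^2/V-bn\qquad(x_1,\dots,x_n\in\Lambda),\tag{1}$$

with $\alpha>0$ and $b$ independent of $V$.

Fix $\beta>0$ and $\mu\in\mathbb R$. Let $\langle\cdot\rangle$ be the Gibbs state of $H_\nu$, and put

$$Z_\nu=\operatorname{Tr}e^{-\beta H_\nu},\qquad p_V(\nu)=(\beta V)^{-1}\log Z_\nu .$$

Write $\mathcal F=\mathcal F_0\otimes\mathcal F'$, where $\mathcal F_0$ is the Fock space of the mode $a$. Let $|z\rangle\in\mathcal F_0$ be the normalized coherent state, so that $a|z\rangle=z|z\rangle$. Bogoliubov's substitution $a\to z$, $a^*\to\bar z$ gives the operator $H_\nu(z)$ on $\mathcal F'$ defined by

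$$\langle\chi,H_\nu(z)\chi\rangle=\langle z\otimes\chi,\,H_\nu\,(z\otimes\chi)\rangle .$$

Its partition function and pressure are

$$Z_\nu(z)=\operatorname{Tr}_{\mathcal F'}e^{-\beta H_\nu(z)},\qquad q_V(c,\nu)=(\beta V)^{-1}\log Z_\nu(c\sqrt V),\quad c\in\mathbb C .$$

Limits $V\to\infty$ are taken along any sequence of cubes for which the pressure $p(s)=\lim p_V(s)$ exists for all real $s$. Both earlier proofs start from this too. Sütő [2] assumes that $\phi(x)\le C|x|^{-d-\epsilon}$ for large $|x|$ and takes the existence of $p$ from [1], while in [3] it is a hypothesis. We use no result about the c-number substitution.

**Theorem.**

**(a)** For every $\nu$,
$$0\le p_V(\nu)-\max_c q_V(c,\nu)\le\frac{\log V+O(1)}{\beta V}.$$

**(b)** Suppose that $p$ is differentiable at $\nu\neq0$, and put $m=p'(\nu)/2$. Let $c_V$ be any maximizer of $q_V(\cdot,\nu)$. Then
$$\lim_{V\to\infty}\frac{\langle a\rangle}{\sqrt V}=\lim_{V\to\infty}c_V=m,\qquad\lim_{V\to\infty}\frac{\langle a^*a\rangle}{V}=m^2 .$$

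The function $p$ is even and convex. Hence $m\nu\ge0$, and for every $\mu$ part (b) applies to all but countably many $\nu$. It therefore contains the main result of [2]: for almost all $(\mu,\nu\ne0)$,

$$\lim\frac{\langle a\rangle}{\sqrt V}=\operatorname{sgn}\nu\,\lim|c_V|=\operatorname{sgn}\nu\,\lim\sqrt{\frac{\langle a^*a\rangle}{V}} .$$

## 2. Earlier proofs and what is new

Ginibre [1] proved (a) without a rate. Sütő [2] obtained the limits in (b) almost everywhere. He applies Ginibre's theorem to Hamiltonians with a separate chemical potential for the mode $a$, and then interchanges limits and derivatives several times.

The simplest complete proof known to me is that of Lieb, Seiringer and Yngvason [3]; see also [4] and [5, Appendix D]. It gives (a) and (b) as stated, in five stages.

1. The Berezin–Lieb inequalities [6, 7] place $Z_\nu$ between two integrals over $z$, built from the lower and upper symbols of $H_\nu$.
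2. The two integrals are compared by shifting the chemical potential.
3. The upper integral is bounded by the maximum of its integrand, using a density bound in the upper-symbol ensemble. This gives (a).
4. Griffiths' exponential concentration lemma [8], extended to two variables, shows that $z/\sqrt V$ concentrates in the upper-symbol ensemble.
5. That ensemble is not the Gibbs state. To transfer the conclusion, a further term $\varepsilon V\int f(z/\sqrt V)\,|z\rangle\langle z|\,dz$ is added to $H_\nu$. Its symbols are estimated, the pressure comparison is repeated, and the result is differentiated in $\varepsilon$.

**What is new here is the proof.** Define the *deficit*

$$D_V(c)=p_V(\nu)-q_V(c,\nu).$$

Part (a) says that the *minimum* of $D_V$ is small. We show that its *mean* is equally small when $z$ is the outcome of a coherent-state measurement in the true Gibbs state:

$$\mathbb E\,D_V(z/\sqrt V)\ \le\ \frac{\log V+O(1)}{\beta V}.\tag{$\star$}$$

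Proving $(\star)$ costs about as much as stage 1 together with the computation of the symbols. Stages 2–5 are then replaced by the elementary observation that $D_V$ can be small only near $m$.

Several ingredients are borrowed. The inequality $D_V\ge0$ is Ginibre's. The reordering estimate (9) is the symbol computation of [3] in another form. Applying Peierls' inequality to the vectors $\psi_j(z)$ is the device behind the Berezin–Lieb upper bound, and the logarithmic form used here is related to the entropy inequalities of Wehrl [9] and Deuchert–Seiringer [10]. Such inequalities were applied to symmetry breaking in the mean-field gas in [11], in combination with an extra perturbation $\delta a^*a$. None of these results is assumed below.

## 3. Proof

Expectations of unbounded operators are understood as quadratic forms. The routine domain questions are settled in Remark 1.

We use Peierls' inequality in the following form. If $A$ is self-adjoint and bounded below, and the nonzero vectors $v_j$ satisfy $\sum_j|v_j\rangle\langle v_j|\le1$, then

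$$\sum_j\|v_j\|^2\exp\Big(-\beta\frac{\langle v_j,Av_j\rangle}{\|v_j\|^2}\Big)\ \le\ \sum_j\langle v_j,e^{-\beta A}v_j\rangle\ \le\ \operatorname{Tr}e^{-\beta A}.\tag{2}$$

The first step is Jensen's inequality for the spectral measure of $v_j$.

Let $\psi_j$ be an orthonormal eigenbasis of $H_\nu$, with eigenvalues $E_j$ and Gibbs weights $w_j=e^{-\beta E_j}/Z_\nu$.

We also need the usual stability bounds. Since $\nu\sqrt V(a+a^*)\le N+\nu^2V$, assumption (1) gives

$$H_\nu-N\ \ge\ T+N-(K_0+\nu^2)V$$

for a constant $K_0$. Jensen's inequality and (2) give $Z_\nu e^{\beta\langle N\rangle}\le\operatorname{Tr}e^{-\beta(H_\nu-N)}$. Applying (2) to the vacuum alone gives $Z_\nu\ge1$. The ideal gas $T+N$ has bounded pressure, so

$$p_V(\nu)\ge0,\qquad p_V(\nu)+\langle N\rangle/V\le K+\nu^2,\tag{3}$$

with $K$ independent of $V$ and $\nu$.

### Step 1. Lower bounds on the deficit

The form $H_s(z)$ is the restriction of $H_s$ to the subspace $|z\rangle\otimes\mathcal F'$. By the min–max principle, $q_V(c,s)\le p_V(s)$ for all $c$ and $s$.

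Under the substitution the source term becomes a number, and the rest of the Hamiltonian commutes with $e^{i\theta N}$. Hence

$$q_V(c,s)=q_V(|c|,0)+2s\operatorname{Re}c .$$

The inequality $q_V(|c|,s)\le p_V(s)$ can therefore be written as

$$D_V(c)\ \ge\ p_V(\nu)-p_V(s)+2s|c|-2\nu\operatorname{Re}c\qquad\text{for all } s\in\mathbb R .\tag{4}$$

We have $D_V\ge0$, and the choice $s=|c|$ together with (3) gives

$$D_V(c)\ \ge\ |c|^2-2|\nu||c|-K .\tag{5}$$

In particular, the continuous function $D_V$ attains its minimum.

### Step 2. The mean deficit is small

Let $dz$ be Lebesgue measure on $\mathbb C$ divided by $\pi$. From $\int|z\rangle\langle z|\,dz=1$ and $a|z\rangle=z|z\rangle$ we get

$$\int z^k\bar z^{\,l}\,|z\rangle\langle z|\,dz=a^k(a^*)^l.\tag{6}$$

For $\psi\in\mathcal F$, let $\psi(z)=\langle z|\psi\rangle\in\mathcal F'$ be the partial inner product. Choose a random pair $(j,z)$ with probability $w_j\|\psi_j(z)\|^2\,dz$, and write $\mathbb E$ for the expectation. By (6),

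$$\mathbb E\,z=\langle a\rangle,\qquad\mathbb E\,|z|^2=\langle a^*a\rangle+1.\tag{7}$$

The energy after the measurement is

$$e_j(z)=\frac{\langle\psi_j(z),H_\nu(z)\psi_j(z)\rangle}{\|\psi_j(z)\|^2}.$$

**The measurement raises the mean energy by at most a constant.** Let $P(z)=B_0+B_1z+B_2z^2$, with coefficients acting on $\mathcal F'$. Expanding the square, applying (6) and normal ordering with $[a,a^*]=1$ gives

$$\int\|P(z)\psi(z)\|^2dz=\|P(a)\psi\|^2+\|P'(a)\psi\|^2+2\|B_2\psi\|^2.\tag{8}$$

For a unit vector $\psi$, we compare $\int\langle\psi(z),H_\nu(z)\psi(z)\rangle\,dz$ with $\langle\psi,H_\nu\psi\rangle$ term by term.

- The kinetic energy acts only on $\mathcal F'$, and the source is linear in $a$ and $a^*$. Neither changes.
- The term $-\mu N$ changes by $-\mu$.
- The interaction is $\langle\psi,U\psi\rangle=\frac12\iint\phi(x-y)\|a_xa_y\psi\|^2dx\,dy$. The field operator splits as $a_x=a_x'+a/\sqrt V$, with $a'_x$ acting on $\mathcal F'$. By (8) with $P(a)=a_xa_y$, the change is
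$$\frac12\iint\phi(x-y)\Big(\frac{\|(a_x+a_y)\psi\|^2}{V}+\frac2{V^2}\Big)dx\,dy\ \le\ \|\phi\|_1\frac{2\langle\psi,N\psi\rangle+1}{V}.$$

Take $\psi=\psi_j$ and average with the weights $w_j$:

$$\mathbb E\,[e_j(z)-E_j]\ \le\ -\mu+\|\phi\|_1\frac{2\langle N\rangle+1}{V}.\tag{9}$$

**Proof of $(\star)$.** Consider the random variable

$$X=\frac{e^{-\beta e_j(z)}}{w_j\,Z_\nu(z)}\cdot\frac{e^{-|z|^2/V}}{V}.$$

The $\psi_j$ are complete, so for each $z$ the sum $\sum_j|\psi_j(z)\rangle\langle\psi_j(z)|$ is the identity on $\mathcal F'$. By (2),

$$\sum_j\|\psi_j(z)\|^2e^{-\beta e_j(z)}\le Z_\nu(z).$$

It follows that $\mathbb EX\le V^{-1}\int e^{-|z|^2/V}dz=1$, and hence $\mathbb E\log X\le0$. But

$$\log X=\beta V D_V(z/\sqrt V)-\beta\,(e_j(z)-E_j)-|z|^2/V-\log V .$$

Using (7) and (9), we obtain

$$\beta V\,\mathbb E\,D_V(z/\sqrt V)\ \le\ \log V+\frac{\langle N\rangle+1}{V}-\beta\mu+\beta\|\phi\|_1\frac{2\langle N\rangle+1}{V}.$$

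By (3), this is $(\star)$. Since

$$0\le D_V(c_V)=\min_cD_V(c)\le\mathbb E\,D_V(z/\sqrt V),\tag{10}$$

part (a) follows.

### Step 3. The deficit is small only near $m$

By the symmetry $e^{i\pi N}$ we may assume $\nu>0$. We claim that for every $\delta>0$ there is an $L$ such that, for all large $V$,

$$|c-m|^2\le\delta+L\,D_V(c)\qquad\text{for all }c\in\mathbb C.\tag{11}$$

Suppose not. Then there are $V_k\to\infty$ and $\zeta_k\in\mathbb C$ with

$$|\zeta_k-m|^2>\delta+kD_{V_k}(\zeta_k).$$

By (5) the $\zeta_k$ are bounded. Thus $D_{V_k}(\zeta_k)\to0$, and along a subsequence $\zeta_k\to\zeta\ne m$. Passing to the limit in (4) gives

$$p(s)\ \ge\ p(\nu)+2s|\zeta|-2\nu\operatorname{Re}\zeta\qquad\text{for all } s\in\mathbb R.\tag{12}$$

The choice $s=\nu$ forces $\zeta=|\zeta|$. Then (12) reads $p(s)\ge p(\nu)+2\zeta(s-\nu)$, so $2\zeta=p'(\nu)=2m$. This contradiction proves (11).

Now apply (11) to the random point $z/\sqrt V$ and to the maximizer $c_V$. Since $\delta$ is arbitrary, $(\star)$ and (10) give

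$$\mathbb E\,\big|z/\sqrt V-m\big|^2\to0,\qquad c_V\to m .$$

By (7), the first limit implies $\langle a\rangle/\sqrt V\to m$ and $\langle a^*a\rangle/V\to m^2$. This proves (b). ∎

## 4. Remarks

**1. Domains.** Fix the box. Let $G=T+U_{|\phi|}+N^2+1$, where $U_{|\phi|}$ is the interaction with potential $|\phi|$, and let $Q$ be the form domain of $G$. By (1) with $n=2$, the potential is bounded below. Together with (1), this shows that $H_\nu+\text{const}$ lies between two positive multiples of $G$. So $H_\nu$ is a closed form on $Q$. The bound preceding (3) shows that $e^{-\beta H_\nu}$ is trace class for every $\beta>0$.

The computation leading to (9) also applies to $G$, because $N(N-1)$ is a pair interaction with constant potential. It shows that $\psi_j(z)$ lies in the form domain of $H_\nu(z)$ for almost every $z$, and that the sums and integrals in (9) converge absolutely.

Finally, $H_\nu(z)$ is a polynomial in $z,\bar z$ whose coefficients are bounded forms on the common form domain $Q\cap\mathcal F'$. By min–max, its eigenvalues satisfy $|\lambda_k(z')-\lambda_k(z)|\le C|z'-z|(\lambda_k(z)+C)$ for $z'$ near $z$, uniformly in $k$. Hence $Z_\nu(z)$ is continuous.

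**2. Exceptional fields and zero field.** Let $\nu\ge0$ be arbitrary, and put $m_\pm(\nu)=\frac12p'(\nu\pm0)$. The set $M$ of solutions $\zeta$ of (12) is the interval $[m_-(\nu),m_+(\nu)]$ if $\nu>0$, and the disc $|\zeta|\le m_+(0)$ if $\nu=0$. Step 3, with $\operatorname{dist}(c,M)$ in place of $|c-m|$, gives

$$\mathbb E\operatorname{dist}(z/\sqrt V,M)^2\to0.$$

Since $m_\pm(\nu)\to m_+(0)$ as $\nu\downarrow0$, it follows that

$$\limsup_{V\to\infty}\frac{\langle a^*a\rangle_{\nu=0}}{V}\ \le\ m_+(0)^2=\lim_{\nu\downarrow0}\lim_{V\to\infty}\frac{\langle a^*a\rangle_\nu}{V}=\lim_{\nu\downarrow0}\lim_{V\to\infty}\frac{|\langle a\rangle_\nu|^2}{V}.$$

At exceptional $\nu$ the inner limits may be read as either upper or lower limits. This recovers the further result of [3] that condensation without a field implies spontaneous symmetry breaking.

**3. Other modes and boundary conditions.** Let $t=-\Delta$ with periodic, Neumann or Dirichlet conditions. Let $a$ annihilate any normalized $u=u_V$ with $\|u\|_\infty\to0$ and $\langle u,tu\rangle=o(V)$. Only (9) changes. Now $a_x=a_x'+u(x)a$, and (8) is applied to the kinetic energy as well. The right side of (9) becomes

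$$\langle u,tu\rangle-\mu+\|\phi\|_1\|u\|_\infty^2\,(2\langle N\rangle+1)=o(V).$$

Thus $(\star)$ and (a) hold with error $o(1)$, and (b) is unchanged.

**4. Ground states.** For $\beta=\infty$, define $-Vp_V(\nu)$ and $-Vq_V(c,\nu)$ as the lowest eigenvalues of $H_\nu$ and $H_\nu(c\sqrt V)$. The bounds (3) and Step 1 remain valid. For a ground state $\psi_j$, the variational principle gives $VD_V(z/\sqrt V)\le e_j(z)-E_j$. So (9) alone yields $\mathbb E D_V=O(1/V)$, and Step 3 applies verbatim.

**5. The role of the limit $p$.** Steps 1 and 2 take place in finite volume. The functions $p_V$ are convex and, by (3), locally uniformly bounded. Every sequence of growing cubes therefore has a subsequence to which the theorem applies, with no temperedness assumption. The existence of the thermodynamic limit serves only to make $p$ independent of the subsequence.
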